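\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\fre}{{\mathfrak e}}
\newcommand{\freu}{{\mathfrak{eu}}}
\newcommand{\frgl}{{\mathfrak{gl}}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\frM}{{\mathfrak M}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\TKK}{TKK}

\begin{document}

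\title{A$(n,n)$-graded Lie Superalgebras over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification of A$(n,n)$-graded Lie superalgebras is extended from
fields of characteristic zero to all commutative rings. For gradings by the
root lattice, the characteristic zero answer survives exactly when $n\geq 3$
or $2$ is invertible. For $n=2$ the general answer is a larger family, which
contains E$_6$ in characteristic $2$. Gradings by roots read modulo the
characteristic are treated as well; modulo $2$ they lead to unitary
superalgebras.
\end{abstract}

\maketitle

\section{Introduction}

The weights of a Lie algebra relative to a split simple subalgebra often
determine its multiplication. Berman and Moody \cite{BM} showed, for
instance, that a Lie algebra of characteristic zero graded by the root system
A$_r$, $r\geq 3$, differs only by central extensions from $\frsl_{r+1}(A)$
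for some associative algebra $A$. The other reduced root systems are treated
in \cite{BM}, \cite{BZ} and \cite{N1}. For the root systems of the classical
Lie superalgebras, theorems of this kind were proved in
\cite{BE1}--\cite{BE3} and \cite{MZ}. The last type, A$(n,n)$, was settled by
Benkart, Elduque and Mart\'{\i}nez \cite[Thms.~4.7 and 5.6]{BEM}. Over a
field of characteristic zero they obtained the following.
\begin{itemize}
\item[(A)] For $n\geq 2$, a Lie superalgebra is A$(n,n)$-graded if and only
if it is centrally isogenous to $\frsl_{n+1,n+1}(A)$ for a unital associative
superalgebra $A$.
\item[(B)] A Lie superalgebra is A$(1,1)$-graded if and only if it is
centrally isogenous to the Tits-Kantor-Koecher superalgebra of a unital
Jordan superalgebra that receives a unital homomorphism from the Jordan
matrix superalgebra $\frM_{1,1}^+$.
\end{itemize}

Several neighboring questions have been studied over more general scalars.
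Garc\'{\i}a and Neher \cite{GN} work over superrings, with gradings by root
systems of Lie algebras. Central extensions of special linear superalgebras
over rings are computed in \cite{MP}, \cite{CGS} and \cite{CS}, and the
irreducible bimodules of $\frM_{1,1}^+$ in characteristic other than $2$ are
found in \cite{MS}. We know of no version of (A) or (B) outside
characteristic zero. Here we remove every hypothesis on the scalars.

\medskip
Throughout, $k$ is a commutative ring with $1$. As in \cite{N2} and
\cite{CGS}, the bracket of a Lie superalgebra over $k$ is super
skew-symmetric, satisfies the super Jacobi identity, and has $[x,x]=0$ for
even $x$. (Stronger axioms are discussed in Remark \ref{squaring}.)
Submodules and ideals are $\Z_2$-graded.

Fix $n\geq 1$. Let $\I$ be the union of the two \emph{blocks}
$\I_0=\{1,\dots,n+1\}$ and $\I_1=\{\bar 1,\dots,\overline{n+1}\}$, whose
elements have parity $|i|=0$ and $|i|=1$ respectively. For a unital
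associative superalgebra $A$, grade the ordinary algebra of $\I\times\I$
matrices over $A$ by $|ae_{ij}|=|a|+|i|+|j|$. Under the supercommutator it is
$\frgl_{n+1,n+1}(A)$, and the $ae_{ij}$ with $i\neq j$ generate its derived
superalgebra $\frsl_{n+1,n+1}(A)$. The notation of \cite{BEM} is recovered
through $e_{ij}\otimes a=(-1)^{|a||j|}ae_{ij}$. Set
\[
\frs=\frsl_{n+1,n+1}(k),\qquad \frg=\frs/kz,\qquad
h_{ij}=[e_{ij},e_{ji}]=e_{ii}-(-1)^{|i|+|j|}e_{jj},
\]
where $z$ is the identity matrix. We call $h_{ij}$ an \emph{even coroot} if
$|i|=|j|$.

In positive characteristic a root can be regarded as a point of a lattice or
as a linear form on a Cartan subalgebra, and the two readings give different
problems. One parameter covers both. Fix an integer $m\geq 0$, $m\neq 1$,
with $mk=0$, and put
\[
Q=\Big\{\sum_{i\in\I}c_i\eps_i\ \Big|\ c_i\in\Z,\ \sum c_i=0\Big\},\qquad
\sigma=\sum_{i\in\I}(-1)^{|i|}\eps_i,\qquad \Gamma=Q/(\Z\sigma+mQ).
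\]
Let $\Delta\subset\Gamma$ consist of the classes of the $\eps_i-\eps_j$,
$i\neq j$. Such a root is \emph{even} if $|i|=|j|$, and \emph{odd} otherwise.
Both $\frs$ and $\frg$ are $\Gamma$-graded, with $e_{ij}$ in degree
$\eps_i-\eps_j$. If $\gamma\in\Gamma$ is the class of $\sum c_l\eps_l$ and
$h_{ij}$ is an even coroot, then $\gamma(h_{ij})=c_i-c_j$ is well defined in
$k$.

\begin{definition}\label{def}
A Lie superalgebra $L$ over $k$ is \emph{{\rm A}$(n,n)$-graded modulo $m$} if
\begin{enumerate}
\item $L$ is $\Gamma$-graded, and
$L=\bigoplus_{\gamma\in\Delta\cup\{0\}}L_\gamma$;
\item there are a $\Gamma$-graded cover $\widetilde\frg$ of $\frg$, with
kernel in degree $0$, and a graded homomorphism $\phi:\widetilde\frg\to L$
such that each even coroot $h=[e_{ij},e_{ji}]$, formed in $\widetilde\frg$,
satisfies $[\phi(h),x]=\gamma(h)x$ for $x\in L_\gamma$; and
\item $L_0=\sum_{\alpha\in\Delta}[L_\alpha,L_{-\alpha}]$.
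\end{enumerate}
\end{definition}

\begin{remark}
The choice $m=0$ gives gradings by the root lattice, and is available over
every ring. Now let $k$ be a field of characteristic $p\geq 0$. In
\cite[Defn.~1.2]{BEM}, the even part of $\widetilde\frg\subseteq L$ contains a
subalgebra projecting isomorphically onto $\frg_{\bar 0}$, and the $L_\gamma$
are the weight spaces of its diagonal subalgebra $\frh$. The first subalgebra
contains $[\widetilde\frg_{\bar 0},\widetilde\frg_{\bar 0}]$, so $\frh$
contains the even coroots. Since $\frh^*=(Q/\Z\sigma)\otimes k$, the roots
generate in $\frh^*$ the group $\Gamma$ for $m=p$. Hence that definition,
read word for word in characteristic $p$, is a special case of ours with
$m=p$. If $p$ does not divide $n+1$, the even coroots span $\frh$ and the two
notions agree for $L\neq 0$.
\end{remark}

\begin{remark}
For $(m,n)=(2,1)$, $(3,1)$, $(2,2)$, the group $\Gamma$ has $4$, $9$, $16$
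elements and equals $\Delta\cup\{0\}$. The root system then places no
restriction on the weights. Over a field of characteristic $m$, every simple
Lie superalgebra containing $\frg$ on which the $h_{ij}$ act diagonally, with
eigenvalues in the prime field, satisfies the definition. \emph{These three
pairs are excluded from now on.} The same rings and ranks are still covered
with $m=0$.
\end{remark}

We determine the A$(n,n)$-graded Lie superalgebras in all other cases.
\begin{itemize}
\item For $m\neq 2$ and $n\geq 3$, statement (A) holds over every ring. For
$n=2$ it holds if $\frac12\in k$ (Theorem \ref{linear}).
\item For $n=2$ and any $k$, they are the superalgebras centrally isogenous
to a member of a family $\fre(A,N)$, whose coordinates are an associative
superalgebra and a $2$-torsion module with a bilinear form (Theorem
\ref{exceptional}). The family contains E$_6$ in characteristic $2$, and (A)
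fails whenever $\frac12\notin k$.
\item For $m=2$ and $n\geq 3$, they are the superalgebras centrally isogenous
to certain elementary unitary superalgebras (Theorem \ref{unitary}).
\item For $n=1$, statement (B) holds if and only if $\frac12\in k$. Over any
ring there is a description by Jordan superpairs (Theorem \ref{jordan} and
Remark \ref{pairs}). Like (B), this is a reduction to Jordan structures,
which we do not classify further.
\end{itemize}

\section{Central extensions and coordinates}

We use the following facts from \cite{N2}. A \emph{cover} is a central
extension by a perfect Lie superalgebra. Every perfect $L$ has a universal
cover $\widehat L$, which is also the universal cover of each cover of $L$.
As a module, $\widehat L$ is $L\otimes L$ modulo the relations that express
the Lie superalgebra axioms, so it inherits any grading of $L$ by an abelian
group. Two perfect superalgebras are \emph{centrally isogenous} if their
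universal covers are isomorphic.

\smallskip
\emph{Until Section \ref{rankone}, we assume that $n\geq 2$ and that $L$ is
{\rm A}$(n,n)$-graded modulo $m$.}
\smallskip

Since $|\I|\geq 5$, the superalgebra $\frs$ is its own universal cover
(\cite[Thm.~2]{MP}; see \cite[Sec.~1]{CGS} for the present conventions). The
resulting map $\frs\to\widetilde\frg$ is graded, because
$e_{ij}=[e_{il},e_{lj}]$. We may therefore take $\widetilde\frg=\frs$. We omit
$\phi$ from the notation and write $L_{ij}$ for $L_{\eps_i-\eps_j}$.

\begin{lemma}\label{sums}
If $m\neq 2$, the $\eps_i-\eps_j$ are distinct and nonzero in $\Gamma$. For
$j\neq r$ and $i\neq s$, the sum $(\eps_i-\eps_j)+(\eps_r-\eps_s)$ lies
outside $\Delta\cup\{0\}$, except in two cases:
\begin{enumerate}
\item[(a)] $m=3$ and $(i,j)=(r,s)$;
\item[(b)] $n=2$ and the blocks have the form $\{i,r,l\}$ and $\{j,s,t\}$.
The sum is then $\eps_t-\eps_l$.
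\end{enumerate}
If $m=2$, the roots are nonzero and correspond bijectively to the unordered
pairs $\{i,j\}$, and the sum of the roots belonging to two disjoint pairs
lies outside $\Delta\cup\{0\}$.
\end{lemma}

\begin{proof}
Let $c=\sum c_i\eps_i$ be a sum of at most three terms $\eps_i-\eps_j$ which
vanishes in $\Gamma$. Then $|c_i|\leq 3$, $\sum|c_i|\leq 6$, and
$c\equiv d\sigma \pmod m$ for an integer $d$. If $d\not\equiv 0$, no $c_i$ is
zero. This forces $n=2$, hence $m\neq 2$, and $c=\pm\sigma$ is a sum of three
terms with disjoint pairs of indices. If $d\equiv 0$ and $m\neq 2$, then
either $c=0$, or $m=3$ and $c$ is a sum of three equal terms. If $d\equiv 0$
and $m=2$, all the $c_i$ are even. The assertions follow.
\end{proof}

Let $i,j,l$ be distinct, with $l$ in the block of $i$ or in that of $j$. Then
$h_{il}$ or $h_{lj}$ is an even coroot acting as the identity on $L_{ij}$.
Writing its action as a commutator gives
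\begin{equation}\label{decomp}
L_{ij}=[L_{il},L_{lj}].
\end{equation}
Such an $l$ exists for all $i\ne j$. Thus $L$ is perfect, and its center lies
in $L_0$.

Let $\St(L)$ be the Lie superalgebra generated by copies of the supermodules
$L_\alpha$, $\alpha\in\Delta$, subject to the relations which give $[x,y]$
its value in $L$ whenever $x\in L_\alpha$, $y\in L_\beta$ and
$\alpha+\beta\neq 0$. The next lemma is the form we need of the results in
\cite[Sec.~1]{BZ} and \cite[Sec.~3]{BEM}.

\begin{lemma}\label{steinberg}
The natural map $\St(L)\to L$ is a cover. Hence two {\rm A}$(n,n)$-graded Lie
superalgebras are centrally isogenous if their root spaces can be identified
compatibly with the brackets $L_\alpha\times L_\beta\to L_{\alpha+\beta}$,
$\alpha+\beta\neq 0$.
\end{lemma}

\begin{proof}
Let $S_\alpha$ be the image of $L_\alpha$ in $\St(L)$, and let
$S_0=\sum_\alpha[S_\alpha,S_{-\alpha}]$. The Jacobi identity gives
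$[[S_\alpha,S_{-\alpha}],S_\beta]\subseteq S_\beta$ for
$\beta\neq\pm\alpha$, and \eqref{decomp} extends this to $\beta=\pm\alpha$.
So $S_0+\sum S_\alpha$ is stable under bracketing with the generators, and
equals $\St(L)$. Each $S_\alpha$ maps bijectively onto $L_\alpha$. The kernel
therefore lies in $S_0$ and commutes with every $S_\alpha$. Finally, $\St(L)$
is perfect by \eqref{decomp}.
\end{proof}

Coordinates are introduced by the argument of Berman and Moody \cite{BM}. We
state it without reference to a grading, since it will be applied in two
different ways.

\begin{lemma}\label{coord}
For $i\neq j$ in $\I$, let $K_{ij}$ be a submodule of a Lie superalgebra, and
let $f_{ij}\in K_{ij}$ have parity $|i|+|j|$. Assume, for all distinct
$i,j,l,r$, that
\begin{enumerate}
\item[(i)] $[K_{ij},K_{jl}]\subseteq K_{il}$, \ $[f_{ij},f_{jl}]=f_{il}$, \
and $[K_{ij},K_{lr}]=0$;
\item[(ii)] $\rho_{jl}:x\mapsto[x,f_{jl}]$ is a bijection $K_{ij}\to K_{il}$,
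and $\lambda_{li}:x\mapsto[f_{li},x]$ is a bijection $K_{ij}\to K_{lj}$.
\end{enumerate}
Then there are a unital associative superalgebra $A$ and linear bijections
$x_{ij}:A\to K_{ij}$ of parity $|i|+|j|$ such that $x_{ij}(1)=f_{ij}$ and
\begin{equation}\label{product}
[x_{ij}(a),x_{jl}(b)]=x_{il}(ab)\qquad(i,j,l\text{ distinct}).
\end{equation}
\end{lemma}

\begin{proof}
For four distinct indices and $x\in K_{ij}$, $y\in K_{jl}$, $w\in K_{lr}$, we
have $[x,w]=0$, so
\begin{equation}\label{assoc}
[[x,y],w]=[x,[y,w]].
\end{equation}
Hence $\rho_{lr}\rho_{jl}=\rho_{jr}$,
$\lambda_{rl}\lambda_{li}=\lambda_{ri}$ and
$\lambda_{li}\rho_{jr}=\rho_{jr}\lambda_{li}$ on $K_{ij}$. From
$\rho_{jr}\rho_{lj}\rho_{jl}=\rho_{jr}$ we get $\rho_{lj}\rho_{jl}=\id$, and
likewise $\lambda_{il}\lambda_{li}=\id$. For fixed $i$, the maps $\rho$ thus
identify all the $K_{ij}$ with one module $K_i$. The maps $\lambda$ induce
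well-defined and mutually consistent identifications of the $K_i$ with one
module $A$, which we grade as $K_{12}$. This defines the $x_{ij}$, and all
the $f_{ij}$ correspond to one element $1$.

Define $\mu_{ijl}$ by $[x_{ij}(a),x_{jl}(b)]=x_{il}(\mu_{ijl}(a,b))$. Each of
these products has unit $1$, and \eqref{assoc} reads
\[
\mu_{ilr}(\mu_{ijl}(a,b),c)=\mu_{ijr}(a,\mu_{jlr}(b,c)).
\]
Putting $a$, $b$ or $c$ equal to $1$ shows that any one index of $\mu$ can be
changed. So the products coincide, and are associative.
\end{proof}

\section{A$(n,n)$-graded Lie superalgebras, $n\geq 2$}

In characteristic zero, $z$ acts trivially on $L$ \cite[Lemma 4.2]{BEM}. The
proof given there divides by $2$ when $n=2$. A refinement of it shows what
happens in general.

\begin{lemma}\label{z}
The map $\zeta=\ad z$ satisfies $2\zeta=0$ and $\zeta^2=\zeta$ on $L$. It
vanishes on the even root spaces, and on all of $L$ if $n\geq 3$. Thus
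$L=K\oplus M$, where $K=\ker\zeta$ and $M=\zeta L$, and
\[
2M=0,\qquad [K,K]+[M,M]\subseteq K,\qquad [K,M]\subseteq M.
\]
A diagonal matrix $h=\sum h_le_{ll}\in\frs$ acts on $K_{ij}=K\cap L_{ij}$ as
the scalar $h_i-h_j$.
\end{lemma}

\begin{proof}
Put $\tau(h)=\sum_{l\in\I_0}h_l$. Then $h-\tau(h)h_{1\bar 1}$ is a linear
combination of even coroots. So there is an endomorphism $\delta$ of each
$L_{ij}$ such that
\[
[h,x]=(h_i-h_j)x+\tau(h)\,\delta x\qquad(x\in L_{ij})
\]
for all diagonal $h\in\frs$. For distinct $i,j,l$, it commutes with
$\ad e_{lj}:L_{il}\to L_{ij}$ and with $\ad e_{il}:L_{lj}\to L_{ij}$.

Suppose that $n\geq 3$ or $|i|=|j|$, and choose $r\in\I_0$, $s\in\I_1$ outside
$\{i,j\}$. By Lemma \ref{sums}, $e_{rs}$ and $e_{sr}$ commute with $L_{ij}$,
and hence so does $h_{rs}$. As $\tau(h_{rs})=1$, we get $\delta=0$ on
$L_{ij}$.

Now let $n=2$, $|i|\neq|j|$ and $x\in L_{ij}$. Choose $r\neq i$ in the block
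of $i$, and $s\neq j$ in the block of $j$. Since $[e_{rj},x]=0=[e_{is},x]$,
\[
(\delta-1)x=[h_{rj},x]=[e_{rj},[e_{jr},x]],\qquad
(\delta+1)x=[h_{is},x]=[e_{is},[e_{si},x]].
\]
The inner brackets lie in even root spaces, where $\delta=0$. Therefore
$\delta(\delta-1)=0=\delta(\delta+1)$, that is, $2\delta=0$ and
$\delta^2=\delta$.

In all cases $\zeta=(n+1)\delta=\delta$ on the root spaces. These generate
$L$, so $2\zeta=0$. Then $\zeta^2$ is a derivation, and it agrees with $\zeta$
on the generators. The remaining statements follow.
\end{proof}

\begin{lemma}\label{Kcoord}
If $m\neq 2$, Lemma \ref{coord} applies to the $K_{ij}$ with $f_{ij}=e_{ij}$.
Moreover,
\begin{equation}\label{commute}
[K_{ij},K_{rs}]=0\qquad\text{whenever } j\neq r \text{ and } i\neq s.
\end{equation}
\end{lemma}

\begin{proof}
For distinct $i,j,l$ and $x\in K_{ij}$, Lemmas \ref{sums} and \ref{z} give
\[
[[x,e_{jl}],e_{lj}]=[x,h_{jl}]=x,\qquad [e_{il},[e_{li},x]]=[h_{il},x]=x.
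\]
This proves (ii) of Lemma \ref{coord}. It remains to prove \eqref{commute} in
the two exceptional cases of Lemma \ref{sums}. In case (a), write
$K_{ij}=[K_{il},e_{lj}]$; both factors commute with $K_{ij}$. In case (b),
write $K_{rs}=[K_{rl},e_{ls}]$, where $\{i,r,l\}$ is a block. Here $K_{rl}$
commutes with $K_{ij}$, and $[e_{ij},e_{ls}]=0$ in $\frs$. Hence
$[e_{ij},K_{rs}]=0$ in every instance of (b). In particular
$[e_{ls},K_{ij}]=0$, and the same factorization now gives
$[K_{ij},K_{rs}]=0$.
\end{proof}

When $m=2$ we have $2k=0$, so there are no signs, and $e_{ij}$ and $e_{ji}$
lie in the same root space. By an involution we mean an even $k$-linear
antiautomorphism whose square is the identity.

\begin{lemma}\label{Ucoord}
If $m=2$, Lemma \ref{coord} applies to the $L_{ij}$ with
$f_{ij}=e_{ij}+e_{ji}$. The superalgebra $A$ has an involution $*$ and an
even idempotent $q$ such that
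\[
x_{ij}(a)=x_{ji}(a^*),\qquad e_{ij}=x_{ij}(q),\qquad q+q^*=1.
\]
\end{lemma}

\begin{proof}
Here $n\geq 3$, so $L=K$, and $h_{jl}$ acts as the identity on $L_{ij}$ for
all distinct $i,j,l$. Condition (i) follows from Lemma \ref{sums}. The map
$(\ad e_{jl})^2$ is a derivation. It kills the image of $\frs$, and it kills
$L_{it}$ for $t\notin\{i,j,l\}$. Consequently it kills
\[
L_{ij}=[h_{jt},L_{ij}]\subseteq[e_{jt},L_{it}]+[e_{tj},L_{it}].
\]
The same holds for $(\ad e_{lj})^2$. Thus $(\ad f_{jl})^2=\ad h_{jl}=\id$ on
$L_{ij}$, which gives (ii).

Define $a^*$ by $x_{ij}(a)=x_{ji}(a^*)$, and $q$ by $e_{ij}=x_{ij}(q)$.
Bracketing these equations with $f_{jl}$ and with $f_{li}$ shows that neither
depends on $(i,j)$. Hence $a^{**}=a$, and
\[
x_{il}(ab)=[x_{ij}(a),x_{jl}(b)]=[x_{lj}(b^*),x_{ji}(a^*)]=x_{li}(b^*a^*).
\]
Finally, $[e_{ij},e_{jl}]=e_{il}$ gives $q^2=q$, and $e_{ij}+e_{ji}=f_{ij}$
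gives $q+q^*=1$.
\end{proof}

For the converse statements we must know that covers create no new degrees.
The use of a fifth index below goes back to Kassel and Loday \cite{KL}.

\begin{lemma}\label{covers}
Every Lie superalgebra centrally isogenous to $L$ is {\rm A}$(n,n)$-graded
modulo $m$, with the same root spaces as $L$. Moreover,
$\widehat L\cong\St(L)$.
\end{lemma}

\begin{proof}
The map $\frs\to L$ lifts to a graded homomorphism $\frs\to\widehat L$. Each
$\widehat L_\gamma$ is spanned by brackets of lifts of homogeneous elements
of $L$, so an even coroot $h$ acts on it as $\gamma(h)$. In particular,
$\widehat L_\gamma$ has no nonzero central elements if $\gamma(h)=1$ for some
even coroot $h$. This applies to all $\gamma\in\Delta$.

If $\gamma\notin\Delta\cup\{0\}$, then $\widehat L_\gamma$ is central, and is
a sum of terms $[\widehat L_{ij},\widehat L_{rs}]$. Choose
$t\notin\{i,j,r,s\}$. Then $L_{rs}=[L_{rt},L_{ts}]$, by \eqref{decomp} if
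$|r|\neq|s|$ and by \eqref{product} if $|r|=|s|$. If $L_{ij}$ commutes with
$L_{rt}$ and $L_{ts}$, the Jacobi identity gives
$[\widehat L_{ij},\widehat L_{rs}]=0$. By Lemma \ref{sums} and symmetry, this
leaves only the case in which $n=2$ and $\gamma$ is a sum of two distinct odd
roots. In one of the blocks the coefficients of that sum are $\pm1,\pm1,0$,
so $\gamma(h)=1$ for some even coroot. Hence $\widehat L_\gamma=0$.

The subsuperalgebra generated by the root spaces of $\widehat L$ maps onto
$L$, so it contains $[\widehat L,\widehat L]=\widehat L$. Thus $\widehat L$
is A$(n,n)$-graded. Its center has degree $0$, so its central quotients are
A$(n,n)$-graded too. Lastly, $\St(L)=\St(\widehat L)$ is a cover of
$\widehat L$, and hence is isomorphic to it.
\end{proof}

The superalgebra $\frsl_{n+1,n+1}(A)$ is A$(n,n)$-graded, and for $m\neq 2$
its root spaces $Ae_{ij}$ multiply by the rules \eqref{product} and
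\eqref{commute}. Lemmas \ref{steinberg}, \ref{z}, \ref{Kcoord} and
\ref{covers} therefore yield the first main result.

\begin{theorem}\label{linear}
Let $m\neq 2$. Assume that $n\geq 3$, or that $n=2$ and $\frac12\in k$. A Lie
superalgebra over $k$ is {\rm A}$(n,n)$-graded modulo $m$ if and only if it
is centrally isogenous to $\frsl_{n+1,n+1}(A)$ for a unital associative
superalgebra $A$.
\end{theorem}

Now let $2k=0$, and let $A$ have an involution $*$. Denote by
$\freu_{n+1,n+1}(A,*)$ the subsuperalgebra of $\frgl_{n+1,n+1}(A)$ generated
by the matrices $ae_{ij}+a^*e_{ji}$, $i\neq j$. It is the counterpart of the
elementary unitary Lie algebras of Allison and Faulkner \cite{AF}.

\begin{theorem}\label{unitary}
Let $2k=0$ and $n\geq 3$. A Lie superalgebra over $k$ is
{\rm A}$(n,n)$-graded modulo $2$ if and only if it is centrally isogenous to
$\freu_{n+1,n+1}(A,*)$, where $A$ is a unital associative superalgebra with
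an involution $*$ and an even idempotent $q$ such that $q+q^*=1$.
\end{theorem}

\begin{proof}
Since $2k=0$, the hermitian matrices are closed under the bracket. So
$\freu_{n+1,n+1}(A,*)$ is $\Gamma$-graded, and its root spaces consist of the
matrices $ae_{ij}+a^*e_{ji}$. These obey the same rules as the $x_{ij}(a)$ of
Lemma \ref{Ucoord}. As $q$ and $q^*$ are orthogonal idempotents,
$\phi(X)=qX+q^*X^{\mathrm t}$ defines a graded homomorphism from $\frs$ which
fixes the diagonal matrices. Hence $\freu_{n+1,n+1}(A,*)$ is A$(n,n)$-graded
modulo $2$. Now apply Lemmas \ref{steinberg}, \ref{Ucoord} and \ref{covers}.
\end{proof}

\begin{remark}
The exchange involution on $A\times A^{\mathrm{op}}$, with $q=(1,0)$, gives
back $\frsl_{n+1,n+1}(A)$. The unitary family is strictly larger. Let $k$ be
a field and $r=2n+2$, and take the $2\times2$ matrices over $k$ with the
symplectic involution. The centerless quotient of the unitary superalgebra
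has dimension between $2r^2-2r$ and $2r^2-r$. That of $\frsl_{n+1,n+1}(A)$
has dimension between $d(r^2-2)$ and $dr^2$, where $d=\dim A$, and these
ranges never meet.
\end{remark}

\section{A$(2,2)$-graded Lie superalgebras}

In this section $n=2$, so $m\neq 2$. Lemma \ref{Kcoord} provides the
superalgebra $A$ and the maps $x_{ij}:A\to K_{ij}$, and it remains to
describe $M$. If $m=3$ then $M=0$, so in doing this we may assume that $m=0$
or $m\geq 4$. Every bracket with an entry in $M$ is killed by $2$, and signs
are omitted from such brackets. We write $e_{ij}u$ for $[e_{ij},u]$.

A \emph{triple} is a three-element subset $T$ of $\I$. Its complement is
$T^c$, and we use $+$ and $-$ for adjoining and deleting indices. For any
subset $P$ put $\eps_P=\sum_{i\in P}\eps_i$. Let $\omega_T\in\Gamma$ be the
class of $\eps_T-\eps_B$, where $B$ is either block. Then $\omega_B=0$, and
$\omega_{B-j+i}=\eps_i-\eps_j$ for $j\in B$, $i\notin B$. So the $18$ triples
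which are not blocks correspond bijectively to the odd roots. Also,
\begin{equation}\label{omega}
\omega_T+\omega_S=\eps_{T\cap S}-\eps_{T^c\cap S^c}\quad\text{in }\Gamma.
\end{equation}
We first show that $M$ has the shape of a third exterior power.

\begin{lemma}\label{Mdecomp}
There is a decomposition $M=\bigoplus_T M_T$ over the $20$ triples, with
$M_T\subseteq L_{\omega_T}$, which has the following properties.
\begin{enumerate}
\item[(i)] If $j\in T$ and $i\notin T$, then
$[K_{ij},M_T]\subseteq M_{T-j+i}$, and $e_{ij}:M_T\to M_{T-j+i}$ is bijective
with inverse $e_{ji}$. Otherwise $[K_{ij},M_T]=0$.
\item[(ii)] $[M_T,M_S]=0$ if $|T\cap S|\geq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M_\gamma=M\cap L_\gamma$ and $M_{ij}=M\cap L_{ij}$. For every diagonal
$h\in\frs$,
\begin{equation}\label{weight}
[h,u]=\Big(\sum_{t\in T}h_t\Big)u\qquad(u\in M_{\omega_T}).
\end{equation}
Indeed, this holds for the even coroots, for $z$ and for $2h_{1\bar 1}$, and
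these span the diagonal matrices of $\frs$ because $\tau(z)=3$.

Put $M_T=M_{\omega_T}$ if $T$ is not a block. By Lemma \ref{z}, $M_\alpha=0$
for even roots $\alpha$, so it remains to split $M_0$. Let $B$ be a block,
with $i\neq i'$ in $B$ and $j\neq j'$ in $B^c$. The even root vectors kill
$M_0$. Hence
\[
e_{i'j}u=e_{i'i}e_{ij}u,\qquad e_{ij'}u=e_{jj'}e_{ij}u\qquad(u\in M_0).
\]
So the kernel of $e_{ij}$ on $M_0$ depends only on $B$; call it $M_B$. For
$v\in M_{ji}$ we have $e_{i'j}v\in M_{i'i}=0$, so
$e_{i'j}e_{ij}v=e_{ij}e_{i'j}v=0$. Thus
\begin{equation}\label{ends}
e_{ij}M_B=0,\qquad e_{ij}M_{B-i+j}\subseteq M_B\qquad(i\in B,\ j\notin B).
\end{equation}
By \eqref{weight}, $u=[h_{ij},u]=e_{ij}e_{ji}u+e_{ji}e_{ij}u$ for $u\in M_0$.
Together with \eqref{ends}, this gives $M_0=M_B\oplus M_{B^c}$.

(i) Suppose that $\omega_T+\eps_i-\eps_j=\omega_S$, and put
$c=\eps_T-\eps_S+\eps_i-\eps_j\in Q$. Its coefficients lie in $[-2,2]$, and
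at least four of them lie in $[-1,1]$. So $c$ is congruent modulo $m$ to $0$
or $\pm\sigma$, and is then equal to it. If $c=0$, then $j\in T$, $i\notin T$
and $S=T-j+i$. If $c=\eps_B-\eps_{B^c}$ for a block $B$, then $i\in B$,
$j\notin B$, and $T$ is $B$ or $B-i+j$. Apart from these two configurations,
the stated inclusion or vanishing is thus forced by the $\Gamma$-grading. It
holds therefore for $K_{ij}$ if $|i|=|j|$, and by \eqref{ends} it holds for
every $e_{ij}$.

Give $M_T$ the degree $\eps_T$ in $\Z^{\I}$. The assertion is that $K_{ij}$
acts with degree $\eps_i-\eps_j$. For $|i|\neq|j|$ this now follows from
$K_{ij}=[K_{il},e_{lj}]$ with $|l|=|i|$. Finally, if $j\in T$, $i\notin T$
and $u\in M_T$, then $e_{ji}e_{ij}u=[h_{ij},u]=u$ by \eqref{weight}.

(ii) Let $|T\cap S|=2$. By \eqref{omega} and Lemma \ref{sums}, the bracket is
zero unless the blocks are $(T\cap S)+l$ and $(T^c\cap S^c)+t$ for some
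$l,t$, and then it lies in $K_{tl}$. For $i\in T\cap S$, the map $\ad e_{it}$
kills $M_T$ and $M_S$ and is injective on $K_{tl}$. So $[M_T,M_S]=0$. For
$S=T$, choose $i\in T$ and $j\notin T$. Then
$[M_T,M_T]=e_{ij}[M_T,M_{T-i+j}]=0$.
\end{proof}

\begin{lemma}\label{transport}
Let $N=M_{\I_0}$. There are linear bijections $N\to M_T$, $u\mapsto u_T$, of
parity $|T\cap\I_1|$, such that $e_{ij}u_T=u_{T-j+i}$ whenever $j\in T$ and
$i\notin T$.
\end{lemma}

\begin{proof}
Call $T$ and $S$ adjacent if $|T\cap S|=2$, and let $\theta_{ST}:M_T\to M_S$
be the bijection of Lemma \ref{Mdecomp}(i). Three mutually adjacent triples
$T,S,U$ have the form $P+i$, $P+j$, $P+l$ or $P-i$, $P-j$, $P-l$. For
$u\in M_T$ we get $e_{lj}e_{ji}u=e_{li}u$ in the first case and
$e_{jl}e_{ij}u=e_{il}u$ in the second. In both,
$\theta_{US}\theta_{ST}=\theta_{UT}$.

We construct $u_T$ by induction on the level $|T\cap\I_1|$, starting from
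$u_{\I_0}=u$. The neighbors of $T$ of lower level are the triples $S=T-j+i$
with $j\in T\cap\I_1$ and $i\in\I_0\setminus T$. Two of them with the same
$i$ or the same $j$ are adjacent, so $u_T=\theta_{TS}u_S$ does not depend on
$S$. Two adjacent triples $P+r$ and $P+s$ of the same positive level have a
common neighbor of lower level. It is $P+i$ with $i\in\I_0\setminus P$ if
$r,s\in\I_1$, and $P-j+r+s$ with $j\in P\cap\I_1$ if $r,s\in\I_0$. Hence the
required relation holds between them as well.
\end{proof}

The structure carried by $N$ turns out to be the following. Its name refers
to (P3), which is Cramer's rule for the determinant on a plane.

\begin{definition}
A \emph{planar module} over a unital associative superalgebra $A$ is a unital
left $A$-supermodule $N$ with an odd $k$-bilinear map
$\form{\ }{\ }:N\times N\to A$ such that, for $a,b\in A$ and $u,v,w\in N$,
\begin{itemize}
\item[(P1)] $2u=0$ and $(ab)u=(ba)u$;
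\item[(P2)] $\form uv=\form vu$ and $\form{au}v=a\form uv=\form uv a$;
\item[(P3)] $\form uv w+\form vw u+\form wu v=0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{planar}
There is a structure of planar $A$-module on $N$ such that
\begin{align}
[x_{ij}(a),u_T]&=(au)_{T-j+i}&&\text{if } j\in T,\ i\notin T,\label{act}\\
[u_T,v_S]&=x_{ij}(\form uv)&&\text{if } T\cap S=\{i\},\
T^c\cap S^c=\{j\}.\label{pair}
\end{align}
\end{lemma}

\begin{proof}
Consider ordered partitions $(i,j,P,P')$ of $\I$ into two indices and two
pairs. By Lemma \ref{Mdecomp} and \eqref{omega}, each of them defines
bilinear maps through
\[
[x_{ij}(a),u_{P+j}]=(au)_{P+i},\qquad [u_{P+i},v_{P'+i}]=x_{ij}(\form uv).
\]
A count of parities shows that the first map is even and the second odd. Let
$r\in P$ and $s\in P'$. Applying $\ad e_{si}$, $\ad e_{jr}$, $\ad e_{sr}$ to
the first equation shows that $au$ is unchanged when we exchange $i$ with
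$s$, $j$ with $r$, or $r$ with $s$. Applying $\ad e_{jr}$, $\ad e_{js}$,
$\ad e_{ri}$ to the second shows that $\form uv$ is unchanged when we
exchange $j$ with $r$, $j$ with $s$, or $i$ with $r$. Either set of exchanges
connects all the partitions. So the two maps do not depend on the partition,
and \eqref{act} and \eqref{pair} hold. Interchanging $P$ and $P'$ gives
$\form uv=\form vu$.

By Lemma \ref{transport}, $1u=u$. Let both sides of \eqref{product} act on
$u_T$, where $l\in T$ and $i\notin T$. The result is $(ab)u=a(bu)$ if
$j\notin T$, and $(ab)u=b(au)$ if $j\in T$. Thus $N$ is an $A$-supermodule
satisfying (P1). Applying $\ad x_{ri}(a)$ and $\ad x_{jr}(a)$ to the second
equation above gives $\form u{av}=a\form uv$ and $\form{au}v=\form uv a$.
With symmetry this is (P2). Finally, take $T=\{\bar1,2,3\}$,
$S=\{1,\bar2,3\}$ and $U=\{1,2,\bar3\}$. Then
$[[u_T,v_S],w_U]=(\form uv w)_{\I_0}$, and the Jacobi identity for
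$u_T,v_S,w_U$ is (P3).
\end{proof}

Next we show that every planar module occurs. The construction is patterned
on the classical model of E$_6$ in terms of A$_5+{}$A$_1$.

Let $N$ be any planar module over any unital associative superalgebra $A$.
Let $C$ be the span of the values of the form. It is an ideal of $A$ whose
elements commute with $A$, and $2C=0$. Both $N$ and $C$ are modules over the
commutative ring $\bar A$ obtained from $A$ by factoring out the ideal
generated by $2$ and all $ab-ba$. Thus $cY$ is a well-defined matrix over $A$
when $c\in C$ and $Y$ is a matrix over $\bar A$. Write $\bar X$ for the
reduction of a matrix $X$ over $A$.

Let $\widetilde{\mathcal K}$ be the set of pairs
$(X,d)\in\frgl_{3,3}(A)\times\End_A(N)$ such that
\begin{equation}\label{similitude}
\form{du}v+\form u{dv}=\tr(\bar X)\form uv\qquad(u,v\in N).
\end{equation}
This says that $d+\tr\bar X$ is an adjoint of $d$. For two such pairs,
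$[d,d']$ is then its own adjoint and $\tr[\bar X,\bar X']=0$, so
$\widetilde{\mathcal K}$ is a subsuperalgebra. Let
$W=\bigwedge^3\bar A^{\I}$, with its standard basis $\xi_T$. Put
\[
\mathcal M=W\otimes_{\bar A}N,\qquad u_T=\xi_T\otimes u,\qquad
|u_T|=|u|+|T\cap\I_1|.
\]
The pair $(X,d)$ acts on $\mathcal M$ as $\bar X\otimes 1+1\otimes d$. The
pairs $(cz,c\id)$, $c\in C$, form a central ideal of
$\widetilde{\mathcal K}$, and act as $3c+c=0$. Let $\mathcal K$ be the
quotient by this ideal.

Identify $\bigwedge^6\bar A^{\I}$ with $\bar A$. For $\xi,\eta\in W$ and
$u,v\in N$, define a matrix $\xi\times\eta$ over $\bar A$ and an endomorphism
$d_{u,v}$ of $N$ by
\[
\tr\big(Y(\xi\times\eta)\big)=(Y\xi)\wedge\eta\quad\text{for all }Y,\qquad
d_{u,v}(w)=\form vw u.
\]
Extend the bracket of $\mathcal K$ and its action on $\mathcal M$ by
\begin{equation}\label{bracket}
[\xi\otimes u,\eta\otimes v]=
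\big(\form uv\,\xi\times\eta,\ (\xi\wedge\eta)\,d_{u,v}\big).
\end{equation}
In terms of the basis,
\begin{equation}\label{table}
[u_T,v_S]=\begin{cases}
0&\text{if }|T\cap S|\geq 2,\\
(\form uv e_{ij},\,0)&\text{if }T\cap S=\{i\},\ T^c\cap S^c=\{j\},\\
\big(\form uv\sum_{t\in T}e_{tt},\ d_{u,v}\big)&\text{if }S=T^c.
\end{cases}
\end{equation}

\begin{lemma}\label{model}
With this bracket, $\mathcal K\oplus\mathcal M$ is a Lie superalgebra.
\end{lemma}

\begin{proof}
The identity $Y\xi\wedge\eta+\xi\wedge Y\eta=\tr(Y)\,\xi\wedge\eta$ gives
\begin{gather*}
\tr(\xi\times\eta)=\xi\wedge\eta,\qquad
\xi\times\eta+\eta\times\xi=(\xi\wedge\eta)z,\\
[Y,\xi\times\eta]=Y\xi\times\eta+\xi\times Y\eta+\tr(Y)\,\xi\times\eta.
\end{gather*}
From (P3) and \eqref{similitude} we get, for
$(X,d)\in\widetilde{\mathcal K}$, the three parallel formulas
\begin{gather*}
\form{d_{u,v}w}{w'}+\form w{d_{u,v}w'}=\form uv\form w{w'},\qquad
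d_{u,v}+d_{v,u}=\form uv\id,\\
[d,d_{u,v}]=d_{du,v}+d_{u,dv}+\tr(\bar X)\,d_{u,v}.
\end{gather*}
The first formulas of the two groups show that the right side of
\eqref{bracket} lies in $\widetilde{\mathcal K}$. The second ones show that
its class in $\mathcal K$ is symmetric in the two arguments. By \eqref{table}
the bracket respects parity and $[u_T,u_T]=0$, so $[x,x]=0$ for all
$x\in\mathcal M$. The third formulas, with \eqref{similitude}, show that
\eqref{bracket} is $\mathcal K$-equivariant.

It remains to check the Jacobi identity for $u_T$, $v_S$, $w_U$. The bracket
is homogeneous if $ae_{ij}$ has degree $\eps_i-\eps_j$, endomorphisms of $N$
have degree $0$, and $u_T$ has degree $\eps_T-\frac12\eps_{\I}$. So all three
terms vanish unless $\eps_T+\eps_S+\eps_U-\eps_{\I}=\eps_R$ for a triple $R$.
In that case the pairwise intersections of $T,S,U$ partition $R$. Up to
symmetry there are three possibilities for their sizes.

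If the sizes are $1,1,1$, the three terms add up to
$(\form uv w+\form vw u+\form wu v)_R=0$.

If they are $0,1,2$, say $S=T^c$ and $|T\cap U|=2$, then $[u_T,w_U]=0$, and
\[
[[u_T,v_S],w_U]=(2\form uv w+\form vw u)_U=(\form vw u)_U=[[v_S,w_U],u_T].
\]

If they are $0,0,3$, say $S=T^c$ and $U=T$, then again $[u_T,w_U]=0$, and
$[[u_T,v_S],w_T]=(\form uv w+\form vw u)_T$ is symmetric in $u$ and $w$. So
the two remaining terms cancel.
\end{proof}

Let $\fre(A,N)$ be the subsuperalgebra of $\mathcal K\oplus\mathcal M$
generated by $\mathcal M$ and the elements $x_{ij}(a)=(ae_{ij},0)$,
$i\neq j$. Thus $\fre(A,0)=\frsl_{3,3}(A)$. We have arrived at the main
result of this section.

\begin{theorem}\label{exceptional}
Let $k$ be any commutative ring and let $m\neq 2$. A Lie superalgebra over
$k$ is {\rm A}$(2,2)$-graded modulo $m$ if and only if it is centrally
isogenous to $\fre(A,N)$ for a unital associative superalgebra $A$ and a
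planar $A$-module $N$.
\end{theorem}

\begin{proof}
Give $x_{ij}(a)$ the degree $\eps_i-\eps_j$ and $u_T$ the degree $\omega_T$.
By \eqref{omega} and \eqref{table}, this defines a $\Gamma$-grading of
$\fre(A,N)$ with degrees in $\Delta\cup\{0\}$. The root spaces generate
$\fre(A,N)$, because $u_B=[x_{ij}(1),u_{B-i+j}]$ for a block $B$. Every
$X\in\frs$ has $\tr\bar X=0$, so $X\mapsto(X,0)$ is a graded homomorphism
from $\frs$, and the even coroots act as required. Thus $\fre(A,N)$ is
A$(2,2)$-graded, and by Lemma \ref{covers} so is every superalgebra centrally
isogenous to it.

Conversely, given $L$, take $A$ from Lemma \ref{Kcoord} and $N$ from Lemma
\ref{planar}, with $N=0$ if $m=3$. In both $L$ and $\fre(A,N)$, an even root
space consists of the $x_{ij}(a)$, and an odd one of the sums $x_{ij}(a)+u_T$
with $\omega_T=\eps_i-\eps_j$. In both, the brackets between non-opposite
root spaces are given by \eqref{product}, \eqref{commute}, \eqref{act},
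\eqref{pair} and the vanishing rules of Lemma \ref{Mdecomp}. Lemma
\ref{steinberg} completes the proof.
\end{proof}

\begin{remark}\label{E6}
Suppose that $\frac12\notin k$, and let $\F$ be a quotient of $k$ which is a
field of characteristic $2$. Then $\frs\otimes\F$ is the Lie algebra
$\frsl_6(\F)$ with a $\Z_2$-grading. The root lattice of E$_6$ can be written
as $Q\oplus\Z\beta$, with $\beta$ orthogonal to the even roots of $Q$, so
that its roots are
\[
\eps_i-\eps_j,\qquad \pm(\beta+\eps_T-\eps_{\I_0}),\qquad
\pm(2\beta-\sigma).
\]
Declare $\beta$ even and send it to $0$ in $\Gamma$. The simple Chevalley
algebra of type E$_6$ over $\F$ becomes an A$(2,2)$-graded Lie superalgebra.
(Such superalgebra structures on E$_6$ are known; see \cite{BGL},
\cite{BLLS}.) Its even root spaces have dimension $1$ and its odd ones
dimension $3$. So $A=\F$ and $\dim N=2$, and the form, being nonzero by
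simplicity and alternating by (P3), is the determinant.

This superalgebra is not the centerless quotient of any $\frsl_{3,3}(A')$.
Otherwise $A'$ would be a vector space over $\F$ of some dimension $d$ with
$30d\leq 78\leq 36d$. Hence the hypothesis $\frac12\in k$ in Theorem
\ref{linear} is necessary for $n=2$.

There are many other planar modules. Any module satisfying (P1) can be given
the zero form. The form also need not be alternating: take $A=\F[t]/(t^2)$
with $t$ odd, and $N=\F u$ with $tu=0$ and $\form uu=t$.
\end{remark}

\begin{remark}
The coordinates $A$, $(A,*,q)$ or $(A,N)$ were constructed from the grading
and $\phi$ without choices. By Lemma \ref{covers}, the relations among root
vectors found above present the universal cover. The graded superalgebras
with given coordinates are exactly the quotients of this cover by central
ideals.
\end{remark}

\begin{remark}\label{squaring}
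In characteristic $2$ one often asks for a squaring of odd elements with
$\ad(x^2)=(\ad x)^2$; see \cite{BLLS}. This removes no isogeny class from
Theorems \ref{linear}, \ref{unitary} and \ref{exceptional}, since the
centerless quotient of each model has a squaring. It suffices to see that
$(\ad x)^2$ is inner for $x$ in a spanning set of the odd part.

In the matrix models, the root spaces are spanned by homogeneous matrices of
square zero. (In the unitary case, use the Peirce components relative to
$q$.) If $x$ and $y$ are such matrices, of opposite degrees, with $x$ even
and $y$ odd, then $xyx$ is a root vector and $[x,y]^2=[xyx,y]$. The same
formulas apply to the $x_{ij}(a)$ in $\fre(A,N)$. There $(\ad u_T)^2=0$, and
an odd element $[u_T,v_{T^c}]$ has square $[(\form uv u)_T,v_{T^c}]$.
Likewise, the axiom $[x,[x,x]]=0$ for odd $x$ holds in every centerless Lie
superalgebra.
\end{remark}

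\section{A$(1,1)$-graded Lie superalgebras}\label{rankone}

Now let $n=1$, so that $m=0$ or $m\geq 4$. We follow the route of
\cite[Sec.~5]{BEM}, keeping track of denominators. The elements
$\mu=\eps_1-\eps_{\bar2}$, $\nu=\eps_1-\eps_{\bar1}$ and $\sigma$ form a
basis of $Q$, and
\[
\Delta\cup\{0\}=\{a\mu+b\nu\mid -1\leq a,b\leq 1\}.
\]
A sum of three of these has coefficients in $[-3,3]$. Hence a grading modulo
$m$ lifts to one by $\Z\mu\oplus\Z\nu$, and we may take $m=0$. The even
coroots $h_{12}$ and $h_{\bar1\bar2}$ act in degree $a\mu+b\nu$ as $a+b$ and
$a-b$. The spaces $L(a)=\bigoplus_bL_{a\mu+b\nu}$ form a $3$-grading.

Jordan structures are defined here by their multilinear identities. A
\emph{Jordan superpair} is a pair $V=(V^+,V^-)$ with even trilinear products
$\{x,y,w\}=D(x,y)w$ from $V^\pm\times V^\mp\times V^\pm$ to $V^\pm$ such that
\begin{gather*}
\{x,y,w\}=\kappa\{w,y,x\},\\
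[D(x,y),D(w,v)]=D(\{x,y,w\},v)-\kappa D(w,\{y,x,v\}),
\end{gather*}
where $\kappa=(-1)^{|x||y|+|x||w|+|y||w|}$. These identities hold in
$(L(1),L(-1))$ for the products $[[x,y],w]$. Conversely, they make the direct
sum of $V^-$, the inner derivations of $V$, and $V^+$ into a $3$-graded Lie
superalgebra $\TKK(V)$. A \emph{Jordan superalgebra} $J$ is a
supercommutative superalgebra whose left multiplications $\ell_x$ satisfy
\begin{equation}\label{Jid}
[\ell_w,\ell_{xy}]=[\ell_{wx},\ell_y]-(-1)^{|w||x|}[\ell_x,\ell_{wy}].
\end{equation}
It gives the superpair $(J,J)$ with $D(x,y)=2(\ell_{xy}+[\ell_x,\ell_y])$,
whose Lie superalgebra is $\TKK(J)$.

Let $\frM$ be the superpair $(\frg(1),\frg(-1))$, decomposed into the spaces
$\frM_i^\pm=\frg_{\pm(\mu+(i-1)\nu)}$, $i=0,1,2$.

\begin{definition}
An \emph{$\frM$-pair} is a Jordan superpair with decompositions
$V^\pm=V_0^\pm\oplus V_1^\pm\oplus V_2^\pm$ and a homomorphism
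$\psi:\frM\to V$ respecting the decompositions, such that
\begin{enumerate}
\item[(i)] $\{V_i^\pm,V_j^\mp,V_l^\pm\}\subseteq V^\pm_{i-j+l}$, and this
product is zero if $|i-j|=2$ or $i-j+l\notin\{0,1,2\}$;
\item[(ii)] the elements $[\psi e_{12},\psi e_{21}]$ and
$[\psi e_{\bar1\bar2},\psi e_{\bar2\bar1}]$ of $\TKK(V)$ act on $V_i^\pm$ as
$\pm i$ and $\pm(2-i)$.
\end{enumerate}
\end{definition}

By (i), $\TKK(V)$ is then $\Gamma$-graded, with $V_i^\pm$ in degree
$\pm(\mu+(i-1)\nu)$ and with all degrees in $\Delta\cup\{0\}$.

\begin{theorem}\label{jordan}
Over any commutative ring $k$, the {\rm A}$(1,1)$-graded Lie superalgebras
are exactly the $\Gamma$-graded central extensions of the superalgebras
$\TKK(V)$, for $\frM$-pairs $V$, which have kernel in degree $0$ and are
generated by their root spaces.

If $\frac12\in k$, they are exactly the Lie superalgebras centrally isogenous
to $\TKK(J)$, where $J$ is a unital Jordan superalgebra with a unital
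homomorphism $\frM_{1,1}(k)^+\to J$.
\end{theorem}

\begin{proof}
Let $L$ be A$(1,1)$-graded. Then $V=(L(1),L(-1))$ is an $\frM$-pair. For
$x\in L_\nu$ we have $x=[h_{12},x]=[e_{12},[e_{21},x]]$, and similarly for
$L_{-\nu}$. So the ideal $[L(1),L(-1)]$ of $L(0)$ contains $L_{\pm\nu}$, and
it equals $L(0)$ by Definition \ref{def}(3). The natural surjection
$L\to\TKK(V)$ therefore has a central kernel, contained in $L(0)$. This
kernel has degree $0$, because $h_{12}$ acts invertibly on $L_{\pm\nu}$.

Conversely, let $L$ be an extension of the stated kind, and identify
$L(\pm1)$ with $V^\pm$. The graphs $G^\pm$ of $\psi$ generate the
subsuperalgebra $\widetilde\frg=G^-\oplus[G^+,G^-]\oplus G^+$ of
$\frg\times L$. Its projection onto $\frg$ has kernel inside $[G^+,G^-]$,
hence central. It is perfect, since $\frg(\pm1)=[\frg(0),\frg(\pm1)]$. By
(ii), the even coroots act as required on $\TKK(V)$, hence on the root spaces
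of $L$, and hence on $L$. The kernel of $\widetilde\frg\to\frg$ then has
degree $0$ as before, and the projection to $L$ serves as $\phi$. This proves
the first statement.

Now let $\frac12\in k$ and let $L$ be A$(1,1)$-graded. We repeat the
computation of Tits \cite{T} in a form which never divides by $3$. Put
$e=e_{12}+e_{\bar1\bar2}$, $f=e_{21}+e_{\bar2\bar1}$ and $F=\ad f$. Then
$[e,f]$ acts on $L(a)$ as $2a$. For $x,y\in J=L(1)$ set
\[
H_x=-Fx,\qquad xy=\tfrac12[H_x,y],\qquad \bar x=-\tfrac12F^2x.
\]
The product has unit $e$, and it is supercommutative because $F[x,y]=0$. We
have $[e,Fx]=2x$ and $[e,F^2x]=2Fx$, and $x\mapsto\bar x$ is a bijection onto
$L(-1)$ with inverse $-\frac12(\ad e)^2$. Applying $\ad e$ to
$[F^2x,F^2y]=0$ gives $[F^2x,Fy]=-[Fx,F^2y]$. Expanding $F^2[Fx,y]$ and
$F[x,Fy]$ now yields
\[
[H_x,\bar y]=-2\,\overline{xy},\qquad
[x,\bar y]=H_{xy}+\tfrac12[H_x,H_y].
\]
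So $[H_J,H_J]$ commutes with $e$ and with $f=\bar e$. It therefore normalizes
$H_J$ and meets it trivially. Apply $\ad H_w$ to the second formula and
compare the components in $[H_J,H_J]$. The result is \eqref{Jid}. The two
formulas also identify $V$ with $(J,J)$. Since $[e,f]$ acts invertibly on
$L(\pm1)$, the superalgebra $L$ is perfect, and so it is a cover of
$\TKK(J)$. When the indices are ordered as $1,\bar1,2,\bar2$, the space
$\frg(1)$ is the upper right $2\times2$ block, and the product above makes it
$\frM_{1,1}(k)^+$. Thus $\phi$ supplies the required homomorphism.

Finally, let $J$ be as in the statement. Let $p$ be the image of the first
diagonal idempotent of $\frM_{1,1}(k)^+$. The identity \eqref{Jid} gives
$\ell_p(2\ell_p-1)(\ell_p-1)=0$, so $J=J_0\oplus J_1\oplus J_2$ with
$2\ell_p=i$ on $J_i$. It also gives $[\ell_x,\ell_p]=0$ for $x\in J_0+J_2$,
whence $J_0J_2=0$, and then $[\ell_x,\ell_y]=0$ for $x\in J_0$, $y\in J_2$.
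Therefore $\{J_i,J_j,J_l\}=0$ if $|i-j|=2$ or $|l-j|=2$. Since
$(2\ell_p,-2\ell_p)$ is a derivation of $(J,J)$, the component of
$\{J_i,J_j,J_l\}$ in $J_t$ is killed by $i-j+l-t$. In the remaining cases
this integer lies in $[-2,2]$, because the products $\{J_2,J_1,J_2\}$ and
$\{J_0,J_1,J_0\}$ are contained in $J_1$. So it is zero or invertible, and
$(J,J)$ is an $\frM$-pair.

The superalgebra $\TKK(J)$ is perfect and centerless. Its universal cover has
degrees $a\mu+b\nu$ with $|a|,|b|\leq 2$. A central element of that degree is
killed by $a+b$ and $a-b$, hence by $2a$ and $2b$. So the center has degree
$0$. Every superalgebra centrally isogenous to $\TKK(J)$ is thus a graded
cover of it with kernel in degree $0$. Being perfect, it is generated by its
root spaces, and the first statement applies.
\end{proof}

\begin{remark}\label{pairs}
Superpairs cannot be avoided when $\frac12\notin k$. Let $\F$ be as in Remark
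\ref{E6}, and let $V'$ be any Jordan superpair over $\F$. The direct sum
$V=\frM\oplus V'$, with $V'$ placed in $V_2$, is an $\frM$-pair. So
$\TKK(V')$ is a direct summand of an A$(1,1)$-graded Lie superalgebra. If
$V'\neq 0$ has zero products, that superalgebra is not perfect, and (B)
fails.
\end{remark}

\end{document}
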